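# The Euler–Poisson limit of the Vlasov–Poisson–Boltzmann system holds uniformly for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the hard-sphere Vlasov–Poisson–Boltzmann system in $\mathbb R^3$ in the compressible scaling, with Knudsen number $\varepsilon$. Its convergence to small irrotational Euler–Poisson flows was known for times up to about $\varepsilon^{-1/2}$. We construct solutions for all $t\ge0$, with amplitude independent of $\varepsilon$. They converge in $L^\infty$ at the optimal rate $\varepsilon$, uniformly on $[0,\infty)$, apart from an exponentially decaying initial layer. In the energy norm, the fluid variables converge on $[0,t_\varepsilon]$ if and only if $\varepsilon t_\varepsilon\to0$. For all times they stay within $O(\varepsilon)$ of an explicit linear damping of the Euler–Poisson flow.

## 1. Introduction

We study

$$
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\frac1\varepsilon Q(F,F),\qquad E=\nabla\Delta^{-1}\Big(\int F\,dv-1\Big),\tag{1.1}
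$$

where $x,v\in\mathbb R^3$, $0<\varepsilon\le1$, and $Q$ is the symmetrized hard-sphere collision operator. The formal limit is the Euler–Poisson system

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\rho^{-1}\nabla(\rho T)=E,\qquad \partial_ts+u\cdot\nabla s=0,\tag{1.2}
$$

with $T=(\rho e^s)^{2/3}$ and $E=\nabla\Delta^{-1}(\rho-1)$. Guo [G98] proved that small, neutral, irrotational, isentropic solutions of (1.2) are global. We ask whether they describe (1.1) for all time.

### Previous results

Guo and Jang [GJ] justified the limit by a Hilbert expansion with remainder of order $k\ge6$, on the interval
$$0\le t\le\varepsilon^{-m},\qquad m\le\tfrac12\,\tfrac{2k-3}{2k-2}.$$
Li and Wang treated soft potentials [LW1] and the ionic model [LW2]. In 2026, Ye, Zhou and Wu [YZW] reached $t\le\varepsilon^{-1/2}$ for the ionic model with all cutoff potentials, and noted that their framework also applies to electrons. For the related Euler–Maxwell limit, see [LLXZ] and the almost global result of Duan, Yang and Yu [DYY].

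In these works the time interval is finite for each $\varepsilon$. The global theory at fixed Knudsen number [G02, YZ] gives a smallness threshold that depends on $\varepsilon$.

At the fluid level, Rousset and Sun [RS] proved global existence uniformly in the viscosity for the isentropic Navier–Stokes–Poisson system, when the vorticity has the size of the viscosity. To my knowledge, neither uniform global existence nor convergence on $[0,\infty)$ was known for (1.1). We prove both.

### Notation

Write $U=(n,u,s)$ with $\rho=1+n$, and set
$$\theta=\tfrac23(n+s),\qquad E[U]=\nabla\Delta^{-1}n,\qquad M_U=\frac{\rho}{(2\pi T)^{3/2}}e^{-|v-u|^2/(2T)},\qquad\mu=M_0 .$$
We use the norms
$$\|U\|_0^2=\int n^2+|u|^2+\tfrac32\theta^2+|E[U]|^2\,dx,\qquad \|U\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha U\|_0^2,$$
with inner products $(\cdot,\cdot)_k$, and $\|U\|_{k,p}=\|(U,E[U])\|_{W^{k,p}}$. Let
$$\mathcal W=\{U:\ s=0,\ \operatorname{curl}u=0\}.$$

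Put $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $L=-2\Gamma(\sqrt\mu,\cdot)$. Let $P$ be the orthogonal projection in $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. Define
$$\mathsf A=(v\otimes v-\tfrac13|v|^2I)\sqrt\mu,\quad \mathsf B=\tfrac12v(|v|^2-5)\sqrt\mu,\quad \hat{\mathsf A}=L^{-1}\mathsf A,\quad\hat{\mathsf B}=L^{-1}\mathsf B.$$
The viscosity and the heat conductivity are $\kappa_0=\langle\mathsf A_{12},\hat{\mathsf A}_{12}\rangle_v>0$ and $\kappa_1=\langle\mathsf B_1,\hat{\mathsf B}_1\rangle_v>0$. Finally, let $D=-i\nabla_x$ and
$$\Lambda(\xi)=\sqrt{1+\tfrac53|\xi|^2},\qquad b(\xi)=\tfrac23\kappa_0|\xi|^2+\tfrac29\kappa_1\frac{|\xi|^4}{\Lambda(\xi)^2}.$$

### Results

Let $\bar U$ solve (1.2) with data satisfying
$$\bar U_0\in\mathcal W,\qquad \|\bar U_0\|_{56}+\|\bar U_0\|_{23,8/7}\le\delta.\tag{1.3}$$
This covers small $C_c^\infty$ data in $\mathcal W$ with $\int\bar n_0\,dx=0$. The regularity indices are not optimized.

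**Theorem 1.** There are constants $\delta_0,c,C>0$ with the following property. Let $0<\delta\le\delta_0$ and $0<\varepsilon\le1$. Assume (1.3), and let $F_0=M_{U_0}+\sqrt\mu g_0$, where $Pg_0=0$ and
$$\|U_0\|_6+\|g_0\|_{H^6_{x,v}}\le\delta,\qquad\|U_0-\bar U_0\|_3\le\delta\varepsilon.\tag{1.4}$$
Then (1.1) has a unique global solution in the class of Lemma 2.2. It is nonnegative if $F_0$ is. Write it as $F=M_U+\sqrt\mu g$ with $Pg=0$. For all $t\ge0$,

$$\|U(t)\|_5+\|g(t)\|_{H^5_{x,v}}\le C\delta,\tag{1.5}$$

$$\|U(t)-e^{-\varepsilon tb(D)}\bar U(t)\|_3\le C\delta\varepsilon,\tag{1.6}$$

$$\|g(t)\|_{H^4_{x,v}}\le C\delta\varepsilon+C\|g_0\|_{H^4_{x,v}}e^{-ct/\varepsilon},\tag{1.7}$$

$$\Big\|\frac{F-M_{\bar U}}{\sqrt\mu}(t)\Big\|_{L^\infty_xH^2_v}+\|(E-E[\bar U])(t)\|_{L^\infty}\le C\delta\varepsilon+C\|g_0\|_{H^4_{x,v}}e^{-ct/\varepsilon}.\tag{1.8}$$

For example, the $\varepsilon$-independent datum $F_0=M_{\bar U_0}$ gives
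$$\sup_{t\ge0,\ x,\ v}\ \mu^{-1/2}|F-M_{\bar U}|\le C\delta\varepsilon.$$

**Theorem 2 (sharpness).** Fix $\bar U_0\ne0$ satisfying (1.3). Let $F^\varepsilon$ be any family of solutions given by Theorem 1, with fluid parts $U^\varepsilon$.

1. For all $0\le t_1<t_2$,
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\sup_{t_1\le t\le t_2}\|\mu^{-1/2}(F^\varepsilon-M_{\bar U})\|_{L^\infty_xL^2_v}>0.$$
2. There is $U_+\ne0$, depending only on $\bar U_0$, such that for all $t\ge0$,
$$\Big|\,\|U^\varepsilon(t)-\bar U(t)\|_0-\|(1-e^{-\varepsilon tb(D)})U_+\|_0\Big|\le C\delta\varepsilon.$$
Consequently $\sup_{t\le t_\varepsilon}\|U^\varepsilon-\bar U\|_0\to0$ if and only if $\varepsilon t_\varepsilon\to0$.

By part 2, the energy-norm error has size $\varepsilon t$ for $1\ll t\le1/\varepsilon$. So the rate $O(\varepsilon)$ on $[0,\varepsilon^{-m}]$ stated in [GJ, Remark 1.2] cannot hold in that norm. The reason is that the viscous source of the first Hilbert corrector decays in $L^\infty_x$ but not in $L^2_x$. We use no result from [GJ].

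### Method and credits

We start from the idea used by Chen, Yang and Zhong [CYZ] for the incompressible diffusion limit of the Vlasov–Maxwell–Boltzmann system; see also [LYZ]. In an inner product that contains the field energy, they expand the fluid eigenvalues in $\varepsilon$, uniformly in the frequency. They then exploit the Klein–Gordon dispersion of the oscillating modes. Our symbol $b$ is their $b_{\pm1}$.

In their problem the oscillating modes form an initial layer. Here these modes carry the whole nonlinear limit. Two further steps handle this.

* We turn the spectral expansion into a change of unknown for the nonlinear solution. This reduces (1.1), up to acceptable errors, to a strictly parabolic system that preserves $\mathcal W$.
* We solve that system approximately by damping the inviscid flow and adding the commutator of the damping with Shatah's normal form [S]. The residual is $O(\varepsilon)$ in $L^1(0,\infty;H^3)$.

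The splitting into a dispersive profile and an $O(\varepsilon)$ remainder is inspired by [RS]. The kinetic estimates use the decomposition of Liu, Yang and Yu [LYY], a Kawashima functional [K], and a weight $\varepsilon^2$ on the highest derivatives as in [DYY].

## 2. Preliminaries

Implicit constants are independent of $\varepsilon,\delta,t$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_x$ or $L^2_{x,v}$. We write $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$. We freely use the Sobolev and Moser inequalities, including $\|w\|_{L^\infty}\lesssim\|\nabla w\|_{H^1}$.

### 2.1. The collision operator

We use the following standard hard-sphere facts [G02, G03]. One has $L=\nu-K$, where $\nu\simeq\langle v\rangle$ and $K$ is bounded on $H^k_v$. The operator $L$ is self-adjoint with domain $\{h:\nu h\in L^2_v\}$. In particular $\nu\hat{\mathsf A},\nu\hat{\mathsf B}\in L^2_v$.

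Write $|h|_2=\|h\|_{L^2_v}$, $|h|_\nu=|\nu^{1/2}h|_2$ and $\|h\|_\nu=\|\nu^{1/2}h\|$. Then

$$\langle Lh,h\rangle_v\ge c|(I-P)h|_\nu^2,\qquad\sum_{|\beta|=j}\langle\partial_\beta Lh,\partial_\beta h\rangle_v\ge c\sum_{|\beta|=j}|\partial_\beta h|_\nu^2-C|h|_2^2,\tag{2.1}$$

$$|\langle\partial_\beta\Gamma(f,g),h\rangle_v|\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|\partial_{\beta_1}f|_2|\partial_{\beta_2}g|_\nu+|\partial_{\beta_1}f|_\nu|\partial_{\beta_2}g|_2\big)|h|_\nu,\tag{2.2}$$

$$|\langle\Gamma(f,g),h\rangle_v|\lesssim|f|_2|g|_2|\nu h|_2.\tag{2.3}$$

The last two bounds follow from Cauchy–Schwarz and the pre-post collisional change of variables. They hold separately for the gain and loss terms.

### 2.2. The equations for $U$ and $g$

Write (1.2) as $\partial_tU+A_j(U)\partial_jU=(0,E,0)$, with summation over $j$. The matrices $A_j(U)$ are symmetrized by the positive matrix $S(U)$ defined by
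$$S(U)\dot U\cdot\dot U=\frac T\rho\dot n^2+\rho|\dot u|^2+\frac{3\rho}{2T}\dot T^2,\qquad\dot T=\tfrac23T\Big(\frac{\dot n}\rho+\dot s\Big).$$
The linear and nonlinear parts of (1.2) are
$$\mathcal AU=(\operatorname{div}u,\ \nabla n+\nabla\theta-E[U],\ 0),\qquad\mathcal N(U)=-(A_j(U)-A_j(0))\partial_jU.$$
Note that $E[\mathcal AU]=\mathbb Qu$ and $E[\mathcal N(U)]=-\mathbb Q(nu)$.

For $F$ near $\mu$, let $M_U$ be the Maxwellian with the same mass, momentum and energy. Set
$$f=\frac{F-\mu}{\sqrt\mu}=m(U)+g,\qquad m(U)=\frac{M_U-\mu}{\sqrt\mu},\qquad Pg=0.$$
Near $0\in\mathbb R^5$, the map $m$ is smooth with values in the Schwartz space. Its derivative $\iota=m'(0)$ is
$$\iota U=\big(n+u\cdot v+\tfrac12\theta(|v|^2-3)\big)\sqrt\mu.$$
This is an isometry from $(\mathbb R^5,S(0))$ onto $\ker L$.

Let $\Pi=\langle g,\mathsf A\rangle_v$ and $q=\langle g,\mathsf B\rangle_v$. The conservation laws give

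$$\partial_tU+\mathcal AU=\mathcal N(U)-J,\qquad J=\Big(0,\ \frac{\operatorname{div}\Pi}\rho,\ \frac{\operatorname{div}q-u\cdot\operatorname{div}\Pi}{\rho T}\Big).\tag{2.4}$$

Thus $J=\Xi(U)J_0$, where $\Xi$ is smooth, $\Xi(0)=I$, and
$$J_0=(0,\operatorname{div}\Pi,\operatorname{div}q)=\iota^{-1}P(v\cdot\nabla_xg).$$

Put $\mathsf D=\nabla_v-v/2$. Since $Q(M_U,M_U)=0$, equation (1.1) takes either of the forms

$$\partial_tf+v\cdot\nabla_xf+E\cdot\mathsf Df-E\cdot v\sqrt\mu+\varepsilon^{-1}Lg=\varepsilon^{-1}\Gamma(2m+g,g),\tag{2.5}$$

$$\partial_tg+v\cdot\nabla_xg+E\cdot\mathsf Dg+\varepsilon^{-1}Lg=\varepsilon^{-1}\Gamma(2m+g,g)+\Sigma.\tag{2.6}$$

Here $\Sigma=-\mu^{-1/2}(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)M_U$. Because $\nabla_vM_U=-\nabla_uM_U$, the field cancels when we insert (2.4):
$$\Sigma=m'(U)\big(A_j(U)\partial_jU+J\big)-v_jm'(U)\partial_jU.$$
Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ has its coefficients frozen at $U=0$. Then

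$$(I-P)\Sigma_0=-(I-P)(v\cdot\nabla_x\iota U)=-\mathsf A:\nabla u-\mathsf B\cdot\nabla\theta.\tag{2.7}$$

The term $\Sigma_1$ is a finite sum of terms $c(U)w$. In each, $w$ is a component of $\nabla(U,\Pi,q)$, and $c$ is smooth and Schwartz-valued with $c(0)=0$.

**Lemma 2.1.** Suppose that $U$ is small in $L^\infty$ and solves (2.4), or (1.2) with $J=0$. Let
$$\mathcal S_k=\sum_{|\alpha|\le k}\int S(U)\partial^\alpha U\cdot\partial^\alpha U+|\partial^\alpha E|^2\simeq\|U\|_k^2.$$
Then
$$\Big|\tfrac12\dot{\mathcal S}_k+\sum_{|\alpha|\le k}\langle S\partial^\alpha J,\partial^\alpha U\rangle\Big|\lesssim\int|\nabla U||U|^2+\|U\|_{W^{1,\infty}}\|\nabla U\|_{k-1}^2+\sum_{|\alpha|\le k}\int|J||\partial^\alpha U|^2.$$
The middle term is absent when $k=0$.

*Proof.* Use the symmetric hyperbolic energy identity and Moser's bound for $[\partial^\alpha,A_j(U)]\partial_jU$. Since $S$ depends only on $(n,s)$, we have $|\partial_tS|\lesssim|\nabla U|+|J|$. Since $\partial_tE=-\mathbb Q(\rho u)$, the field terms add up to $-\langle[\partial^\alpha,n]u,\partial^\alpha E\rangle$. This vanishes for $\alpha=0$ and is otherwise bounded by the middle term. ∎

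### 2.3. Local existence

We need the local theory of [G02] in the following form.

**Lemma 2.2.** There is $\eta_0>0$, independent of $\varepsilon$, with the following property. If $(f_0,E_0)\in H^6_{x,v}\times H^6_x$ and $\|(f_0,E_0)\|_{H^5}\le\eta_0$, then (1.1) has a unique solution with
$$(f,E)\in C([0,\tau];H^6),\qquad\nu^{1/2}\partial^\alpha_\beta f\in L^2([0,\tau]\times\mathbb R^6)\quad(|\alpha|+|\beta|\le6).$$
The time $\tau>0$ depends only on $\varepsilon$. Nonnegativity is preserved.

*Proof.* Use the positivity-preserving iteration of [G02], updating the field by Ampère's law:
$$(\partial_t+v\cdot\nabla_x+E^j\cdot\nabla_v)F^{j+1}=\varepsilon^{-1}\big(Q_+(F^j,F^j)-\nu[F^j]F^{j+1}\big),\qquad\partial_tE^{j+1}=-\mathbb Q\int vF^jdv.$$
Here $\nu[F]$ is the loss frequency, and the iteration starts from $(\mu,0)$. Set
$$(N^j_k)^2=\sup_{[0,\tau]}\|(f^j,E^j)\|_{H^k}^2+\varepsilon^{-1}\int_0^\tau\sum_{|\alpha|+|\beta|\le k}\|\partial^\alpha_\beta f^j\|_\nu^2.$$
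For $k=5,6$, apply (2.2), placing the factor with fewer derivatives in $L^\infty_x$. This gives
$$N_k^{j+1}\le C\|(f_0,E_0)\|_{H^k}+C_\varepsilon\sqrt\tau\,(N_k^j+N_k^{j+1})+CN_5^j(N_k^j+N_k^{j+1})+CN_k^jN_5^{j+1}.$$
The constant $C$ is independent of $\varepsilon$, because the collision terms and the dissipation carry the same factor $\varepsilon^{-1}$.

For small $\eta_0$ and $\tau$, we obtain $N^j_k\lesssim\|(f_0,E_0)\|_{H^k}$, first for $k=5$ and then for $k=6$. Differences contract in the norm with $k=0$. The limit conserves mass and therefore satisfies Gauss's law. Uniqueness follows from the difference estimate. Time continuity and the top-order energy identities follow by the usual mollification. ∎

## 3. The spectral reduction

The linearized Navier–Stokes–Fourier operator is
$$\mathcal VU=(0,\ \kappa_0\operatorname{div}\sigma(u),\ \kappa_1\Delta\theta),\qquad\sigma(u)=\nabla u+\nabla u^{\mathsf T}-\tfrac23(\operatorname{div}u)I.$$

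**Lemma 3.1.** The operator $\mathcal A$ is skew-adjoint for $(\cdot,\cdot)_k$. There are real matrix Fourier multipliers $\mathcal K$ and $\mathcal M$ such that
$$[\mathcal A,\mathcal K]=\mathcal V+\mathcal M,\qquad\mathcal M=b(D)\ \text{ on }\mathcal W,$$
$$\|\mathcal KU\|_k+\||D|^{-1}\mathcal MU\|_k\lesssim\|\nabla U\|_k,\qquad(\mathcal MU,U)_k\ge c\|\nabla U\|_k^2.$$

*Proof.* Fix $\xi\ne0$ and give $\mathbb C^5$ the norm
$$|U|_\xi^2=(1+|\xi|^{-2})|n|^2+|u|^2+\tfrac32|\theta|^2.$$
Direct computation shows that $\mathcal A(\xi)$ is skew-Hermitian. Its range is the plane $\{s=0,\ u\parallel\xi\}$, on which it has trace zero and $\mathcal A^2=-\Lambda^2$. So its eigenvalues are $ij\Lambda$ for $j=0,\pm1$. Let $P_j$ be the orthogonal spectral projections; $P_{\pm1}$ have rank one. Define
$$\mathcal M=-\sum_jP_j\mathcal VP_j,\qquad\mathcal K=\sum_{j\ne l}\frac{P_j\mathcal VP_l}{i(j-l)\Lambda}.$$
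The commutator identity is immediate. These operators are real because complex conjugation exchanges $P_1(D)$ and $P_{-1}(D)$. The upper bounds follow from $|\mathcal VU|_\xi\lesssim|\xi|^2|U|_\xi$ and $\Lambda\ge|\xi|$.

Next,
$$-(\mathcal VU,U)_\xi=\kappa_0\big(|\xi|^2|u|^2+\tfrac13|\xi\cdot u|^2\big)+\kappa_1|\xi|^2|\theta|^2.$$
A unit eigenvector for $\pm i\Lambda$ has $u\parallel\xi$, $|u|^2=\frac12$, $|n|^2=|\xi|^2/(2\Lambda^2)$ and $\theta=\frac23n$. On it, this form equals $b(\xi)$.

On $\ker\mathcal A(\xi)$ we have $(1+|\xi|^{-2})n=-\theta$. Hence $(1+|\xi|^{-2})|n|^2\le|\theta|^2$, and the form is at least $c|\xi|^2|U|_\xi^2$ there. This proves coercivity. ∎

## 4. The Euler–Poisson flow and its damped version

Throughout, set
$$a(t)=\delta\langle t\rangle^{-9/8},\qquad\mathcal T=\partial_t+\mathcal A.$$
We will use that $\int_0^\infty a\lesssim\delta$ and $ta(t)\le\delta$.

### 4.1. The normal form

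On $\mathcal W$ we have $E[\mathcal AU]=u$. Hence $P_{\pm1}=\frac12(1\mp i\Lambda^{-1}\mathcal A)$ are bounded on $\mathcal W$ in the norms $\|\cdot\|_{k,p}$, $1<p<\infty$.

The nonlinearity maps $\mathcal W$ to itself. There it equals $\mathcal N_2(U,U)+\mathcal N_3(U)$, where
$$\mathcal N_2(U,U')=-\Big(\tfrac12\operatorname{div}(nu'+n'u),\ \nabla\big(\tfrac12u\cdot u'-\tfrac5{18}nn'\big),\ 0\Big),\qquad\mathcal N_3(U)=(0,\nabla\psi(n),0),$$
and $\psi$ is smooth with $\psi(n)=O(n^3)$.

**Lemma 4.1.** There is a real symmetric bilinear map $\mathcal B:\mathcal W\times\mathcal W\to\mathcal W$ such that

$$\mathcal T\mathcal B(U,U)=\mathcal N_2(U,U)+2\mathcal B(\mathcal TU,U).\tag{4.1}$$

For $1/p=1/p_1+1/p_2$ with all exponents in $(1,\infty)$, it satisfies

$$\|\mathcal B(U,U')\|_{k,p}\lesssim\|U\|_{k+11,p_1}\|U'\|_{k+11,p_2},\qquad\|\mathcal B(U,U')\|_k\lesssim\|U\|_{k+12}\|U'\|_{k+12,8}.\tag{4.2}$$

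*Proof.* For $j,j_1,j_2\in\{\pm1\}$, let
$$\Phi=j\Lambda(\xi_1+\xi_2)-j_1\Lambda(\xi_1)-j_2\Lambda(\xi_2).$$
By Cauchy–Schwarz, $(\Lambda(\xi_1)+\Lambda(\xi_2))^2-\Lambda(\xi_1+\xi_2)^2\ge3$. Permuting the three frequencies gives $|\Phi|\gtrsim\langle(\xi_1,\xi_2)\rangle^{-1}$ for every choice of signs.

All derivatives of $\Phi$ of positive order are bounded. So the derivatives of $1/\Phi$ of order at most four are $O(\langle(\xi_1,\xi_2)\rangle^5)$. It follows that
$$\langle\xi_1\rangle^{-10}\langle\xi_2\rangle^{-10}\Phi^{-1}\in H^4(\mathbb R^6),$$
and this function has an integrable inverse Fourier transform. Thus the bilinear multiplier with symbol $1/(i\Phi)$ maps $W^{k+10,p_1}\times W^{k+10,p_2}$ to $W^{k,p}$. The exponent $p_2=\infty$ is allowed here.

Let $\mathcal N_2^\Phi$ be $\mathcal N_2$ with each product replaced by this multiplier. Define
$$\mathcal B(U,U')=\sum_{j,j_1,j_2}P_j\mathcal N_2^\Phi(P_{j_1}U,P_{j_2}U').$$
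Then $\mathcal A\mathcal B(U,U')-\mathcal B(\mathcal AU,U')-\mathcal B(U,\mathcal AU')=\mathcal N_2(U,U')$, which gives (4.1). The bounds (4.2) follow from the multiplier bound, using $W^{1,8}\subset L^\infty$ for the second. ∎

The next statement is a quantitative form of Guo's theorem [G98]. We include the proof to fix the norms.

**Proposition 4.2.** If (1.3) holds with $\delta$ small, then $\bar U$ is global, stays in $\mathcal W$, and satisfies

$$\|\bar U\|_{56}\lesssim\delta,\qquad\|\bar U\|_{20,8}\lesssim a,\qquad\|\bar U(t)\|_0\simeq\|\bar U_0\|_0.\tag{4.3}$$

Moreover, there is $U_+$ with $\|\bar U(t)-e^{-t\mathcal A}U_+\|_2\lesssim\delta a(t)$.

*Proof.* Local existence is classical. The space $\mathcal W$ is preserved, because $s$ and $\operatorname{curl}u$ solve homogeneous transport equations. Let $\ell$ be the supremum of $\|\bar U\|_{56}+\langle t\rangle^{9/8}\|\bar U\|_{20,8}$ over an interval of existence, and assume that $\ell$ is small. Lemma 2.1 gives $\|\bar U\|_{56}\lesssim\delta$ and the last claim in (4.3).

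By (4.1),

$$\mathcal T\big(\bar U-\mathcal B(\bar U,\bar U)\big)=\mathcal C:=\mathcal N_3(\bar U)-2\mathcal B(\mathcal N(\bar U),\bar U).\tag{4.4}$$

Interpolation gives
$$\|\bar U\|_{36,24/7}\lesssim\|\bar U\|_{56}^{4/9}\|\bar U\|_{20,8}^{5/9}\le\ell\langle t\rangle^{-5/8}.$$
Hence (4.2) yields
$$\|\mathcal C\|_{23,8/7}\lesssim\ell^3\langle t\rangle^{-15/8},\qquad\|\mathcal B(\bar U,\bar U)\|_{20,8}\lesssim\|\mathcal B(\bar U,\bar U)\|_{22,12/7}\lesssim\ell^2\langle t\rangle^{-5/4},$$
and $\|\mathcal B(\bar U_0,\bar U_0)\|_{23,8/7}\lesssim\delta^2$.

Apply the Klein–Gordon estimate [MSW]
$$\|e^{\pm it\Lambda(D)}w\|_{L^8}\lesssim\langle t\rangle^{-9/8}\|w\|_{W^{3,8/7}}$$
in Duhamel's formula for (4.4). We get $\ell\lesssim\delta+\ell^2$, and continuity in time proves (4.3).

Finally, (4.2) and (4.3) give $\|\mathcal C\|_2\lesssim\delta a^2$ and $\|\mathcal B(\bar U,\bar U)\|_2\lesssim\delta a$. Applying $e^{t\mathcal A}$ to (4.4) and integrating to infinity gives $U_+$. ∎

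### 4.2. The damped profile

Let $\mathsf h=e^{-\varepsilon tb(D)}$. We have $b\gtrsim|\xi|^2$ and $|\partial^\alpha b|\lesssim|\xi|^{2-|\alpha|}$. By Mikhlin's theorem, $\mathsf h$ is uniformly bounded on $L^p$ for $1<p<\infty$. Writing $1-\mathsf h=\int_0^{\varepsilon t}be^{-\tau b}d\tau$ then gives

$$\|(\mathsf h-1)U\|_{k,p}\lesssim\min(1,\varepsilon t)\|U\|_{k+2,p}.\tag{4.5}$$

Define
$$\mathcal B^\sharp(U,U')=\mathcal B(\mathsf hU,\mathsf hU')-\mathsf h\mathcal B(U,U').$$
This equals $\mathcal B((\mathsf h-1)U,\mathsf hU')+\mathcal B(U,(\mathsf h-1)U')-(\mathsf h-1)\mathcal B(U,U')$. Therefore

$$\|\mathcal B^\sharp(U,U')\|_k\lesssim\min(1,\varepsilon t)\|U\|_{k+14}\|U'\|_{k+14,8}.\tag{4.6}$$

**Proposition 4.3.** Let $Z=\mathsf h\bar U$ and $U^a=Z+\mathcal B^\sharp(\bar U,\bar U)$. Then $U^a(0)=\bar U_0$, and

$$\|U^a-Z\|_6\lesssim\varepsilon\delta^2,\qquad\|U^a\|_6\lesssim\delta,\qquad\|U^a\|_{W^{4,\infty}}+\|\partial_tU^a\|_{L^\infty}\lesssim a,\tag{4.7}$$

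$$(\mathcal T+\varepsilon\mathcal M)U^a=\mathcal N(U^a)+e^a,\qquad\|e^a\|_3\lesssim\varepsilon\delta a.\tag{4.8}$$

*Proof.* The function $Z$ satisfies the first two bounds of (4.3). By (4.6),
$$\|U^a-Z\|_6\lesssim\min(1,\varepsilon t)\,\delta a.$$
This proves (4.7), except for the time derivative.

Since $U^a\in\mathcal W$, we may replace $\mathcal M$ by $b=b(D)$. We have $(\mathcal T+\varepsilon b)Z=\mathsf h\mathcal N(\bar U)$. Apply (4.1) to both $Z$ and $\bar U$. The quadratic error $\mathsf h\mathcal N_2(\bar U,\bar U)-\mathcal N_2(Z,Z)$ cancels, leaving
$$
\begin{aligned}
e^a={}&\big[\mathsf h\mathcal N_3(\bar U)-\mathcal N_3(Z)\big]+2\mathcal B^\sharp(\mathcal N(\bar U),\bar U)\\
&+\varepsilon\big[b\mathcal B(Z,Z)-2\mathcal B(bZ,Z)\big]+\big[\mathcal N(Z)-\mathcal N(U^a)\big].
\end{aligned}
$$
We bound the four terms in $\|\cdot\|_3$.

* The first is $\lesssim\varepsilon t\|\mathcal N_3(\bar U)\|_5+a^2\|\bar U-Z\|_4\lesssim\varepsilon t\,\delta a^2$.
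* The second is $\lesssim\varepsilon t\|\mathcal N(\bar U)\|_{17}\,a\lesssim\varepsilon t\,\delta a^2$, by (4.6).
* The third is $\lesssim\varepsilon\delta a$, by (4.2).
* The fourth is $\lesssim a\|U^a-Z\|_4\lesssim\varepsilon\delta^2a$.

Since $ta\le\delta$, this proves (4.8). The bound on $\partial_tU^a$ follows from (4.8), together with $\|Z\|_{20,8}+\|U^a-Z\|_6\lesssim a$. ∎

## 5. Uniform kinetic estimates

Let $\mathbb I=\{(\alpha,\beta):|\alpha|+|\beta|\le6,\ |\alpha|\le5\}$. Define
$$\mathcal E=\|U\|_5^2+\sum_{\mathbb I}\|\partial^\alpha_\beta g\|^2+\varepsilon^2\big(\|\nabla U\|_5^2+\|\nabla_x^6g\|^2\big),$$
$$Y_j^2=\sum_{\mathbb I,\ |\beta|=j}\|\partial^\alpha_\beta g\|_\nu^2,\qquad Y^2=\sum_{j=0}^6Y_j^2,\qquad G=\|\nabla_x^6g\|_\nu,$$
$$X^2=\|\nabla U\|_5^2+G^2+Y_0^2,\qquad\mathcal D=\varepsilon X^2+\varepsilon^{-1}Y^2.$$
In particular $XY\le\mathcal D$ and $Y^2\le\mathcal D$.

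Set $W=U-U^a$, $\omega=\|\nabla W\|_3$ and $\eta=\sqrt\delta$. In Sections 5 and 6 we assume (1.4) and the following bootstrap bounds on $[0,t_*]$:

$$\sup\mathcal E\le\eta^2,\qquad\sup\|W\|_3^2+\varepsilon\int_0^{t_*}\omega^2\le\varepsilon^2\eta^2.\tag{B}$$

**Proposition 5.1.** Under (B), estimate (1.7) holds on $[0,t_*]$, and

$$\sup\mathcal E+\int_0^{t_*}\mathcal D\lesssim\delta^2.\tag{5.1}$$

*Proof.* **Step 0: products.** In each product, put the factor with fewer derivatives in $L^\infty_x$. For $(\alpha,\beta)\in\mathbb I$, estimate (2.2) gives

$$|\langle\partial^\alpha_\beta\Gamma(2m+g,g),h\rangle|\lesssim\eta Y\|h\|_\nu.\tag{5.2}$$

If $\beta=0$, then $Y$ can be replaced by $Y_0$. If $|\alpha|+|\beta|\le4$, only derivatives of total order at most four are needed on the right.

For $(\alpha,\beta)\in\mathbb I$ we also have

$$|\langle\partial^\alpha_\beta(E\cdot\mathsf Dg),\partial^\alpha_\beta g\rangle|\lesssim\eta Y^2,\qquad\|\partial^\alpha_\beta\Sigma\|\lesssim X,\qquad\|\partial^\alpha_\beta\Sigma_1\|\lesssim\eta X.\tag{5.3}$$

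In the first bound, the term $E\cdot\nabla_v\partial^\alpha_\beta g$ integrates to zero, and the factor $v$ is absorbed by $\nu$. The other two bounds use that $H^5_x$ is an algebra.

**Step 1: at most five $x$-derivatives.** By (4.7) and (B), $\|U\|_{W^{1,\infty}}\lesssim a+\varepsilon\eta$. Moreover,
$$\int|\nabla U||U|^2\lesssim a\mathcal E+\|W\|_{L^3}\|U\|_{L^6}\|\nabla U\|\lesssim a\mathcal E+\varepsilon\eta X^2.$$
We have $\int|J||\partial^\alpha U|^2\lesssim\eta XY$, using $L^2\times L^3\times L^6$ when $\alpha=0$ and $\|J\|_{L^\infty}\lesssim Y$ otherwise. So the right side in Lemma 2.1, with $k=5$, is $O(a\mathcal E+\eta\mathcal D)$.

Next,
$$S\partial^\alpha J-S(0)\partial^\alpha J_0=(S\Xi-S(0))\partial^\alpha J_0+S[\partial^\alpha,\Xi]J_0.$$
Pair this with $\partial^\alpha U$, and integrate by parts once in the first term. Both terms contribute $O(\eta XY)$. Since $\iota$ is an isometry,
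$$\tfrac12\dot{\mathcal S}_5=\sum_{|\alpha|\le5}\langle\partial^\alpha g,v\cdot\nabla_x\iota\partial^\alpha U\rangle+O(a\mathcal E+\eta\mathcal D).$$
Now apply $\partial^\alpha$ to (2.6) and pair with $\partial^\alpha g$. By (2.7), the contribution of $\Sigma_0$ cancels the sum above. Using (2.1), (5.2) and (5.3), we find that $\mathcal E_1=\mathcal S_5+\sum_{|\alpha|\le5}\|\partial^\alpha g\|^2$ satisfies

$$\dot{\mathcal E}_1+c\varepsilon^{-1}Y_0^2\le Ca\mathcal E+C\eta\mathcal D.\tag{5.4}$$

**Step 2: six $x$-derivatives.** Let $|\alpha|=6$. Since $\partial_j(m-\iota U)=(m'(U)-\iota)\partial_jU$,

$$\|\partial^\alpha f-\iota\partial^\alpha U-\partial^\alpha g\|_\nu\lesssim\eta\|\nabla U\|_5.\tag{5.5}$$

Hence $\|\partial^\alpha f\|_\nu\lesssim X$ and $\langle L\partial^\alpha g,\partial^\alpha f\rangle\ge c\|\partial^\alpha g\|_\nu^2-C\eta X^2$.

By (B), $\|\partial^\alpha m\|_\nu+\|\partial^\alpha g\|\lesssim\eta/\varepsilon$. Use this in (2.2) for the terms in which all six derivatives fall on one factor and the other factor is $|g|_\nu$. We obtain
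$$|\langle\partial^\alpha\Gamma(2m+g,g),\partial^\alpha f\rangle|\lesssim\eta(X+\varepsilon^{-1}Y)X.$$
Since $\|E\|_{H^6}\lesssim\|U\|_5\le\eta$, the argument for (5.3) gives
$$|\langle\partial^\alpha(E\cdot\mathsf Df),\partial^\alpha f\rangle|\lesssim\eta(X+Y)X.$$
Finally, $-\langle\partial^\alpha E\cdot v\sqrt\mu,\partial^\alpha f\rangle=\frac12\frac d{dt}\|\partial^\alpha E\|^2$. So (2.5) shows that $\mathcal E_2=\sum_{|\alpha|=6}(\|\partial^\alpha f\|^2+\|\partial^\alpha E\|^2)$ satisfies

$$\varepsilon^2\dot{\mathcal E}_2+c\varepsilon G^2\le C\eta\mathcal D.\tag{5.6}$$

**Step 3: fluid dissipation.** Put $\Theta=G+\varepsilon^{-1}Y_0+\eta X$. Take the moments of (2.6) against $\mathsf A$ and $\mathsf B$, and use (2.4) and (2.7). With errors measured in $H^5_x$,
$$\partial_t\Pi+\sigma(u)=O(\Theta),\qquad\partial_tq+\tfrac52\nabla\theta=O(\Theta),\qquad\partial_tU+\mathcal AU=O(\Theta).$$
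For the moments of $E\cdot\mathsf Dg$ we integrated by parts in $v$. Define
$$\mathcal I=\langle\Pi,\nabla u\rangle_{H^5}+\langle q,\nabla\theta\rangle_{H^5}+\tfrac14\langle u,\nabla n\rangle_{H^5}.$$
Then $\varepsilon|\mathcal I|\lesssim\mathcal E$.

We have $\|\partial_tU-(0,E,0)\|_{H^5}+\|\nabla E\|_{H^5}\lesssim X$. Therefore $\langle\Pi,\nabla\partial_tu\rangle_{H^5}$ and $\langle q,\nabla\partial_t\theta\rangle_{H^5}$ are $O(\Theta X)$, after integrating by parts in all terms except the one containing $E$. Using $\langle E,\nabla n\rangle=-\|n\|^2$, we get, with all norms in $H^5$,
$$\dot{\mathcal I}+\|\nabla u\|^2+\tfrac1{12}\|\operatorname{div}u\|^2+\tfrac52\|\nabla\theta\|^2+\tfrac14\big(\|\nabla n\|^2+\|n\|^2+\langle\nabla\theta,\nabla n\rangle\big)\le C\Theta X.$$
The quadratic form on the left controls $\|\nabla U\|_5^2$. For small $\eta$, Young's inequality gives

$$\varepsilon\dot{\mathcal I}+c\varepsilon X^2\le C(\varepsilon G^2+\varepsilon^{-1}Y_0^2).\tag{5.7}$$

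**Step 4: velocity derivatives.** For $1\le j\le6$, let $\mathcal G_j=\sum_{\mathbb I,|\beta|=j}\|\partial^\alpha_\beta g\|^2$. For these indices, $\|[\partial_\beta,v\cdot\nabla_x]\partial^\alpha g\|\lesssim X+Y_{j-1}$. So (2.6), (2.1), (5.2) and (5.3) give

$$\dot{\mathcal G}_j+c\varepsilon^{-1}Y_j^2\le C\varepsilon^{-1}(Y_0^2+Y_{j-1}^2)+C\varepsilon X^2+C\eta\mathcal D.\tag{5.8}$$

**Step 5: summation.** For a small fixed $\lambda>0$, set
$$\tilde{\mathcal E}=\mathcal E_1+\varepsilon^2\mathcal E_2+\lambda\varepsilon\mathcal I+\sum_{j=1}^6\lambda^{j+1}\mathcal G_j.$$
By (5.5) and the orthogonality of $\iota\partial^\alpha U$ and $\partial^\alpha g$, we have $\tilde{\mathcal E}\simeq\mathcal E$. Add (5.4) and (5.6)–(5.8) with these weights, and then take $\eta$ small. The result is
$$\frac d{dt}\tilde{\mathcal E}+c\mathcal D\le Ca\tilde{\mathcal E}.$$
Since $a$ is integrable, (5.1) follows.

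**Step 6: the initial layer.** Repeat the estimate of (2.6) for $|\alpha|+|\beta|\le4$. By (5.1), the terms
$$\partial^\alpha_\beta\Sigma,\qquad[\partial_\beta,v\cdot\nabla_x]\partial^\alpha g,\qquad\partial^\alpha_\beta(E\cdot\nabla_vg)$$
are $O(\delta)$ in $L^2$. The terms $\Gamma(2m+g,g)$ and $E\cdot vg$ are absorbed by the dissipation, by (5.2) and $|v|\lesssim\nu$.

Let $y^2\simeq\|g\|_{H^4_{x,v}}^2$ be the sum of the $\|\partial^\alpha_\beta g\|^2$, with a small fixed weight on the terms with $\beta\ne0$. By (2.1),
$$\frac d{dt}y^2+\frac c\varepsilon y^2\le C\varepsilon\delta^2.$$
This proves (1.7). ∎

## 6. Comparison with the damped profile

**Proposition 6.1.** Under (B),
$$\sup\|W\|_3^2+\varepsilon\int_0^{t_*}\omega^2\lesssim\varepsilon^2\delta^2.$$

*Proof.* **Step 1: an integrable majorant.** Set
$$z=\|g\|_{H^4_xL^2_v}+\varepsilon\big(\|\nabla U\|_4+\|\nabla_xg\|_{H^4_xL^2_v}\big),\qquad p=(a+\omega+z)z+\omega^2+\varepsilon\delta a.$$
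Proposition 5.1 gives $z\lesssim\delta(\varepsilon+e^{-ct/\varepsilon})$ and $\int z^2\lesssim\varepsilon\int\mathcal D\lesssim\varepsilon\delta^2$. By (B), $\int\omega^2\le\varepsilon\delta$. Hence

$$\int_0^{t_*}p\,dt\lesssim\varepsilon\delta.\tag{6.1}$$

We will also use the following bound. If $c$ is smooth and $c(0)=0$, then

$$\|c(U)w\|_{H^k}\lesssim(a+\omega)\|w\|_{H^k}\qquad(k\le4).\tag{6.2}$$

To see this, write $c(U)=\sum_iU_ic_i(U)$. Each $c_i(U)$ is a bounded multiplier on $H^k$. Then split $U=U^a+W$, and use (4.7) and $\|W\|_{L^\infty}+\|\nabla W\|_{H^3}\lesssim\omega$.

**Step 2: the Chapman–Enskog identity.** Pair (2.6) in $v$ with $\varepsilon\hat{\mathsf A}$ and $\varepsilon\hat{\mathsf B}$. By (2.7) and the invariance of $L$ under $O(3)$,
$$\Pi=-\varepsilon\kappa_0\sigma(u)-\varepsilon\partial_t\langle g,\hat{\mathsf A}\rangle_v+r_{\mathsf A},\qquad q=-\varepsilon\kappa_1\nabla\theta-\varepsilon\partial_t\langle g,\hat{\mathsf B}\rangle_v+r_{\mathsf B}.$$
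Here $(r_{\mathsf A},r_{\mathsf B})=r'+r''$, where
$$r'=\big\langle\Gamma(2m+g,g)+\varepsilon\Sigma_1,(\hat{\mathsf A},\hat{\mathsf B})\big\rangle_v,\qquad r''=-\varepsilon\big\langle v\cdot\nabla_xg+E\cdot\mathsf Dg,(\hat{\mathsf A},\hat{\mathsf B})\big\rangle_v.$$
By (2.3), (6.2) and $\nu\hat{\mathsf A},\nu\hat{\mathsf B}\in L^2_v$,

$$\|r'\|_{H^4}\lesssim(a+\omega+z)z,\qquad\|r''\|_{H^3}\lesssim\varepsilon Y.\tag{6.3}$$

Define $\mathcal Jg=(0,\operatorname{div}\langle g,\hat{\mathsf A}\rangle_v,\operatorname{div}\langle g,\hat{\mathsf B}\rangle_v)$. We have shown that

$$J_0=-\varepsilon\mathcal VU-\varepsilon\partial_t\mathcal Jg+(0,\operatorname{div}(r'+r'')).\tag{6.4}$$

**Step 3: the change of unknown.** Let $\zeta=\varepsilon(\mathcal KU+\mathcal Jg)$. By Lemma 3.1 and (5.1),

$$\|\zeta\|_4\lesssim\min(z,\varepsilon\delta).\tag{6.5}$$

Combining (2.4), (6.4) and $[\mathcal A,\mathcal K]=\mathcal V+\mathcal M$ gives the exact identity

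$$(\mathcal T+\varepsilon\mathcal M)(U-\zeta)=\mathcal N(U)+e_1+e_2,\tag{6.6}$$

where
$$
\begin{aligned}
e_1&=-(J-J_0)-(0,\operatorname{div}r')-\varepsilon\mathcal K\mathcal N(U),\\
e_2&=-(0,\operatorname{div}r'')-\varepsilon\mathcal A\mathcal Jg+\varepsilon\mathcal KJ-\varepsilon\mathcal M\zeta.
\end{aligned}
$$

By (6.2), $\|J-J_0\|_3\lesssim(a+\omega)z$ and $\|\mathcal N(U)\|_4\lesssim(a+\omega)\|\nabla U\|_4$. For the field component $\mathbb Q(nu)$ of the second bound, we used $\|n\|_{H^4}\lesssim\|\nabla U\|_4$. Together with (6.3), (6.5) and Lemma 3.1, this gives

$$\|e_1\|_3\lesssim p,\qquad\||D|^{-1}e_2\|_3\lesssim\varepsilon(Y+z)\lesssim\varepsilon^{3/2}\mathcal D^{1/2}.\tag{6.7}$$

**Step 4: stability.** Let $R=W-\zeta$, with velocity component $u_R$. By (1.4) and (6.5), $\|R(0)\|_3\lesssim\varepsilon\delta$. We subtract (4.8) from (6.6) and expand
$$
\begin{aligned}
\mathcal N(U)-\mathcal N(U^a)={}&-(A_j(U^a)-A_j(0))\,\partial_j(R+\zeta)\\
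&-(A_j(U)-A_j(U^a))\,(\partial_jU^a+\partial_jW).
\end{aligned}
$$
In $H^3$, the term containing $\partial_j\zeta$ is $O(az)$. The second line is $O(a\|W\|_3+\omega^2)$, because $\|W\otimes\nabla W\|_{H^3}\lesssim\omega^2$.

The field of $\mathcal N(U)-\mathcal N(U^a)$ is $-\mathbb Q(nu-n^au^a)$. It is also $O(a\|W\|_3+\omega^2)$ in $H^3$, since $\|n-n^a\|_{H^3}\lesssim\omega$.

With $d=e_2-\varepsilon\mathcal MR$, we therefore have
$$\partial_tR+A_j(U^a)\partial_jR-(0,E[R],0)=d+r_1,\qquad\partial_tE[R]+\mathbb Qu_R=E[d]+r_2,$$
where $\|(r_1,r_2)\|_{H^3}\lesssim a\|R\|_3+p$. Define
$$\mathcal F=\sum_{|\alpha|\le3}\int S(U^a)\partial^\alpha R\cdot\partial^\alpha R+|\partial^\alpha E[R]|^2\simeq\|R\|_3^2.$$
In the energy identity, the field terms cancel up to $\int n^a\,\partial^\alpha u_R\cdot\partial^\alpha E[R]$. This term, the commutators and the derivatives of the coefficients contribute $O(a\mathcal F)$, by (4.7). Hence
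$$\tfrac12\dot{\mathcal F}\le Ca\mathcal F+Cp\mathcal F^{1/2}+(d,R)_3+\sum_{|\alpha|\le3}\big\langle\partial^\alpha d,(S(U^a)-S(0))\partial^\alpha R\big\rangle.$$

By Lemma 3.1 and (6.7),
$$(d,R)_3\le-c\varepsilon\|\nabla R\|_3^2+C\varepsilon^{3/2}\mathcal D^{1/2}\|\nabla R\|_3.$$
Since $\|U^a\|_{L^\infty}+\|\nabla U^a\|_{L^3}\lesssim\delta$, we also have
$$\|\nabla((S(U^a)-S(0))\partial^\alpha R)\|\lesssim\delta\|\nabla R\|_3.$$
So the last sum is at most
$$C\delta\,\||D|^{-1}d\|_3\|\nabla R\|_3\le C\delta\big(\varepsilon\|\nabla R\|_3+\varepsilon^{3/2}\mathcal D^{1/2}\big)\|\nabla R\|_3.$$
For small $\delta$, we conclude that
$$\dot{\mathcal F}+c\varepsilon\|\nabla R\|_3^2\le Ca\mathcal F+Cp\mathcal F^{1/2}+C\varepsilon^2\mathcal D.$$
Gronwall's inequality, (5.1) and (6.1) give
$$\sup\|R\|_3^2+\varepsilon\int_0^{t_*}\|\nabla R\|_3^2\lesssim\varepsilon^2\delta^2.$$
By (6.5) and $\int z^2\lesssim\varepsilon\delta^2$, the same bound holds for $\zeta$. It therefore holds for $W=R+\zeta$. ∎

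## 7. Proofs of the theorems

**Proof of Theorem 1.** By (1.4) and Lemma 2.2, a solution exists and satisfies (B) for a short time. Propositions 5.1 and 6.1 improve the constant $\eta^2=\delta$ in (B) to $C\delta^2$, with $C$ independent of $\varepsilon$ and $t_*$. For small $\delta_0$, continuity shows that (B) holds as long as the solution exists.

In particular $\|(f,E)\|_{H^5}\le C\delta\le\eta_0$. Lemma 2.2 then extends the solution by steps of fixed length, so it is global.

Proposition 5.1 gives (1.5) and (1.7). Proposition 6.1 and (4.7) give (1.6). By (4.3) and (4.5),
$$\|(\mathsf h-1)\bar U\|_{1,8}\lesssim\varepsilon t\,a(t)\le\varepsilon\delta.$$
With (1.6) and Sobolev embedding, this yields

$$\sup_{t\ge0}\|(U-\bar U,\ E-E[\bar U])\|_{L^\infty}\lesssim\varepsilon\delta.\tag{7.1}$$

Finally, $\mu^{-1/2}(F-M_{\bar U})=m(U)-m(\bar U)+g$ and $H^4_{x,v}\subset L^\infty_xH^2_v$. So (1.8) follows from (7.1) and (1.7). ∎

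**Proof of Theorem 2.** *Part 1.* Suppose that the supremum is $o(\varepsilon)$ along a sequence. Taking moments gives $U^\varepsilon-\bar U=o(\varepsilon)$ in $L^\infty$. Hence $g^\varepsilon=o(\varepsilon)$ in $L^\infty_xL^2_v$, uniformly on $[t_1,t_2]$.

By (2.3), the collision terms in (2.5) then tend to zero in distributions. Using (7.1) for the field, we obtain
$$(\partial_t+v\cdot\nabla_x+E[\bar U]\cdot\nabla_v)M_{\bar U}=0\quad\text{on }(t_1,t_2).$$
After division by $M_{\bar U}$, the left side is a polynomial in $v$ with cubic part $|v|^2v\cdot\nabla\bar T/(2\bar T^2)$. So $\nabla\bar T=0$. Since $\bar s=0$ and $\bar n\in L^2$, this forces $\bar n=0$.

The continuity equation now gives $\operatorname{div}\bar u=0$. Since $\operatorname{curl}\bar u=0$ and $\bar u\in L^2$, we get $\bar U=0$ on $(t_1,t_2)$. This contradicts the last claim in (4.3).

*Part 2.* Take $U_+$ from Proposition 4.2. It is nonzero by (4.3). By (4.5),
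$$\|(1-\mathsf h)(\bar U(t)-e^{-t\mathcal A}U_+)\|_0\lesssim\varepsilon t\,\delta a(t)\le\varepsilon\delta^2.$$
Together with (1.6), this gives
$$\|U^\varepsilon(t)-\bar U(t)+e^{-t\mathcal A}(1-\mathsf h)U_+\|_0\lesssim\varepsilon\delta.$$
The group $e^{-t\mathcal A}$ is unitary, which proves the stated estimate. The function $\tau\mapsto\|(1-e^{-\tau b(D)})U_+\|_0$ is continuous and strictly increasing, and it vanishes at $\tau=0$. This proves the final assertion. ∎
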